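# The non-cutoff Boltzmann equation near equilibrium: stability down to the finite-energy threshold and exact relaxation rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Maxwellians are asymptotically stable for the non-cutoff Boltzmann equation on the torus in $H^r_xL^2_v(\langle v\rangle^k)$, $r>3/2$. For soft potentials and Maxwell molecules this holds for every $k>7/2$, which is optimal. We determine the algebraic relaxation rates and propagate stretched exponential weights without loss. Matching lower bounds for individual solutions show that both the algebraic and the stretched exponential rates are exact.

## 1. Introduction

We study
$$\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0=\mu+f_0,\qquad \mu=(2\pi)^{-3/2}e^{-|v|^2/2},\tag{1.1}$$
for $v\in\mathbb R^3$ and $x\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, with normalized measure $dx$. As usual,
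$$Q(g,f)=\iint B\,(g'_*f'-g_*f)\,d\sigma\,dv_*,\qquad v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .$$
Let $\theta$ be the angle between $\sigma$ and $v-v_*$. We assume that $B=|v-v_*|^\gamma b(\cos\theta)$, where
$$\sin\theta\,b(\cos\theta)\asymp\theta^{-1-2s}\mathbf 1_{0<\theta\le\pi/2},\qquad 0<s<1,\quad -3<\gamma\le1,\quad \gamma+2s>-\tfrac32 .\tag{1.2}$$
We write $\mathcal Lf=Q(\mu,f)+Q(f,\mu)$, $\|f\|_{L^2_k}=\|\langle v\rangle^kf\|_{L^2_v}$ and $\|f\|_{H^s_k}=\|\langle v\rangle^kf\|_{H^s_v}$. For $0<\beta<2$ put
$$\varrho=1\ \text{ if }\gamma+\beta s\ge0,\qquad \varrho=\frac{\beta}{\beta-(\gamma+\beta s)}\ \text{ otherwise.}$$

### 1.1 Previous results

For perturbations with Gaussian decay, stability is due to Gressman–Strain [GS] and Alexandre–Morimoto–Ukai–Xu–Yang [AMUXY]. For polynomial decay and hard spheres, Gualdani–Mischler–Mouhot [GMM] reached the finite-energy threshold, namely $L^1_vL^\infty_x(\langle v\rangle^k)$ with $k>2$. Non-cutoff hard potentials were treated with large weights in [HTT, AMSY].

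For soft potentials the reference result is that of Cao–He–Ji [CHJ, Theorem 1.1]. They assume that $\gamma+2s>-1$, and that $f_0$ has zero mass, momentum and energy and is small in $L^2_xL^2_{48}\cap H^2_xL^2_{40}$. They prove the following.

- For $\gamma\le 0$ the problem is globally well posed. For $\gamma<0$, data with weight $k$ decay at the rate $t^{-(k-j)/|\gamma|}$ in the norm with weight $j$, for $48\le j<k$.
- No $L^1$ rate better than $t^{-p/|\gamma|}$ holds uniformly over data with bounded $p$-th moment, $p>48$.
- A weight of the type $e^{a\langle v\rangle^\beta}$ is propagated with a smaller coefficient, which depends on the data, and gives the decay $e^{-ct^\varrho}$. The sharpness of $\varrho$ is argued from a toy model.

Carrapatoso–Gervais [CG] later treated the whole space, with three $x$-derivatives, $k>\frac{13}2+\frac72|\gamma|+8s$, $-1<\gamma+2s<0$ and $\gamma>-\frac32-s$; see also [CDL]. Theories in $L^\infty$ with large polynomial weights are in [SS, Cao]. For the homogeneous equation, Carlen–Carvalho–Lu [CCL] showed that the initial energy tail bounds the distance to equilibrium from below.

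### 1.2 Results

Fix $r>3/2$. Let $X_k$ be the space with norm $\|f\|_k=\|f\|_{H^r_xL^2_k}$. We also use the weaker norm
$$\|f\|_{k,\infty}=\sup_{R\ge1}R^k\|\mathbf 1_{\langle v\rangle\ge R}f\|_0\le\|f\|_k .$$
The dissipation space $Y_k\subset H^r_xH^s_{k+\gamma/2}$ is defined in Section 4. Let $M_\infty$ be the Maxwellian with the same total mass, momentum and energy as $F_0$. Put
$$k_*=\max\{\tfrac72+\tfrac12\gamma_+,\ \tfrac32+2s+\gamma_+\},\qquad\text{so that } k_*=\tfrac72\text{ if }\gamma\le0 .$$

**Theorem 1.** Assume (1.2) and let $k_0>k_*$. There is $\varepsilon_0=\varepsilon_0(B,r,k_0)>0$ such that the following holds whenever $\|f_0\|_{k_0}\le\varepsilon_0$.

**(i)** Problem (1.1) has a unique solution with $F-\mu\in C([0,\infty);X_{k_0})\cap L^2_{\rm loc}([0,\infty);Y_{k_0})$. It conserves mass, momentum and energy, and is nonnegative if $F_0\ge0$. Moreover
$$\sup_t\|F(t)-\mu\|_{k_0}\le C\|f_0\|_{k_0},\qquad \lim_{t\to\infty}\|F(t)-M_\infty\|_{k_0}=0 .$$

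**(ii)** Let $k\ge k_0$. Then $\sup_t\|F(t)-\mu\|_k\le C_k\|f_0\|_k$. If $\gamma\ge0$, then $\|F(t)-M_\infty\|_k\le C_ke^{-c_kt}\|f_0\|_k$. If $\gamma<0$ and $0\le j<k$, then
$$\|F(t)-M_\infty\|_j\le C_{j,k}\,\langle t\rangle^{-\frac{k-\max(j,7/2)}{|\gamma|}}\,\|f_0\|_{k,\infty}.\tag{1.3}$$

**(iii)** Suppose $e^{a\langle v\rangle^\beta}f_0\in X_k$ for some $a>0$, $0<\beta<2$ and $k\ge k_0$. Then
$$\sup_t\|e^{a\langle v\rangle^\beta}(F(t)-\mu)\|_k<\infty .$$
For each $0\le a'<a$ there are $C',c'>0$ such that
$$\|e^{a'\langle v\rangle^\beta}(F(t)-M_\infty)\|_k\le C'e^{-c't^\varrho}.$$
If $\gamma+\beta s\ge0$, one may take $a'=a$.

**Theorem 2.** In Theorem 1 let $\gamma<0$ and $F_0\ge0$. Put $\bar F_0=\int F_0\,dx$.

**(i)** For all $t\ge0$ and $R\ge1$,
$$\iint F(t)\,(|v|^2-R^2)_+\,dx\,dv\ \ge\ e^{-C(1+tR^\gamma)^{1/(1-s)}}\int\bar F_0\,(|v|^2-2R^2)_+\,dv .$$

**(ii)** Suppose $k>k_0$, $\|f_0\|_{k,\infty}<\infty$, and $\bar F_0(v)\gtrsim|v|^{-k-3/2}$ for large $|v|$. Then, as $t\to\infty$,
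$$\|F(t)-M_\infty\|_{L^1_{x,v}}\asymp t^{-\frac{k-7/2}{|\gamma|}},\qquad \|F(t)-M_\infty\|_j\asymp t^{-\frac{k-\max(j,7/2)}{|\gamma|}}\quad(0\le j<k).$$

**(iii)** In the setting of Theorem 1(iii), suppose that $\gamma+\beta s\le0$ and that $\bar F_0(v)\ge e^{-A|v|^\beta}$ for some $A$ and all large $|v|$. Then, as $t\to\infty$,
$$-\log\|F(t)-M_\infty\|_{L^1_{x,v}}\asymp t^\varrho .$$

**Optimality of $7/2$.** Theorem 1(i) is false for $k_0\le7/2$. Take a smooth radial $\varphi\ge0$ supported in $1<|v|<2$, with $\int\varphi|v|^2=3$, and let
$$f_0=\frac1N\sum_{i=N}^{2N-1}2^{-5i}\varphi(2^{-i}v).$$
Then $\|f_0\|_{7/2}=O(N^{-1/2})$, while the temperature of $M_\infty$ tends to $2$ as $N\to\infty$. So the two displayed conclusions of (i) cannot both hold.

### 1.3 What is new

1. For $\gamma\le0$ the weight is lowered to the optimal threshold $7/2$. Only $r>3/2$ derivatives in $x$ are needed, and they all carry the same weight.
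2. The range $\gamma+2s>-1$ is extended to $\gamma+2s>-3/2$, the range of the Gaussian global theory in [AMUXY].
3. The algebraic rate saturates at $j=7/2$ and is attained by individual solutions. A tail $|v|^{-3-p}$, $p>2$, relaxes in $L^1$ exactly like $t^{-(p-2)/|\gamma|}$. This replaces the exponent $p/|\gamma|$ in the obstruction of [CHJ] by $(p-2)/|\gamma|$.
4. Exponential weights are propagated with the same coefficient $a$, and $\varrho$ is proved to be sharp for the Boltzmann equation itself.

We do not claim that $k_*$ is optimal for $\gamma>0$.

### 1.4 Method

The trilinear estimates used in [CHJ, CG] lose a weight $\langle v\rangle^{2s}$ relative to the dissipation. We remove this loss by proving a sector condition for $Q(\delta_z,\cdot)$, in the sense of non-symmetric Dirichlet forms [MR]. It holds because the radial part of the operator behaves like a one-sided derivative of order $s<1$.

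For $k$ near $7/2$, the perturbation $F-M_\infty$ need not be square integrable in time. We therefore expand around a time-dependent Maxwellian.

Several ideas are borrowed. The Fourier identity in Lemma 4 is from [ADVW], and spherical harmonics are used for sharp collision estimates in [He]. The splitting into polynomial and Gaussian parts goes back to Caflisch [Caf]; see also [GMM, CG]. Deriving decay by interpolation between weights is standard; see [CM, CHJ]. Energy tails are used for lower bounds in [CCL].

## 2. Estimates without weights

Put $\nu=(3+\gamma)/2$. By (1.2) and $k_0>k_*$, we can fix $\alpha,l_0,l$ such that
$$\max\{\tfrac32,-\gamma\}<\alpha<\min\{3,\tfrac32+2s\},\qquad \tfrac32+2s+\gamma_+<l_0<l<k_0,\qquad n:=l-\nu>2,$$
and such that **$l<7/2$ if $\gamma<0$**. Define $q$ by $2/q=3/2-\alpha/3$, so that $2<q<6/(3-2s)$. Unless stated otherwise, $C$ and $c$ depend only on $B,r,k_0$ and these choices.

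Let $c_\theta=\cos\frac\theta2$ and $s_\theta=\sin\frac\theta2$. Let $\operatorname{av}$ denote the average over the azimuth $\varphi$ of $\sigma$ at fixed $\theta$. We have $|v'-v_*|=c_\theta|v-v_*|$ and $|v'-v|=s_\theta|v-v_*|$. We use the standard facts
$$\int\operatorname{av}u(v')\,dv=c_\theta^{-3}\int u,\qquad \int\operatorname{av}u(v')\,dv_*=s_\theta^{-3}\int u,\tag{2.1}$$
$$|v'|^2=c_\theta^2|v|^2+s_\theta^2|v_*|^2+\sin\theta\,|v\wedge v_*|\cos\varphi,\tag{2.2}$$
$$\int b\min(1,\Lambda\theta^2)\,d\sigma\le C\Lambda^s,\quad\text{with a matching lower bound if }\Lambda\ge1.\tag{2.3}$$

We often freeze $v_*=z$. As $\theta$ varies, $v'$ moves with speed $|v-z|/2\le2\langle z\rangle\langle v'\rangle$. Integrating along this arc, and using (2.1), gives for each $\tau\in\mathbb R$
$$\int|v-z|^\tau\operatorname{av}(u'-u)^2dv\le C_\tau\theta^2\int|v-z|^{\tau+2}|\nabla u|^2dv,\qquad |\psi'-\psi|\le2\theta\langle z\rangle\sup\langle v\rangle|\nabla\psi| .\tag{2.4}$$

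With $v_*=z$, define
$$\mathcal E_z(u)=\iint b\,(u'-u)^2d\sigma\,dv,\qquad [f]_z^2=\iint B\,(f'-f)^2d\sigma\,dv+\int|v-z|^\gamma f^2dv .$$
Since $c_\theta=1+O(\theta^2)$,
$$[f]_z^2\asymp\mathcal E_z(U)+\|U\|_{L^2}^2,\qquad U=|v-z|^{\gamma/2}f .\tag{2.5}$$
Let $b_\epsilon=b\mathbf 1_{\theta>\epsilon}$ and $B_\epsilon=B\mathbf 1_{\theta>\epsilon}$.

**Lemma 3 (sector condition).** Uniformly in $z$ and $\epsilon$,
$$\Big|\iint B_\epsilon\,f\,(h'-h)\,d\sigma\,dv\Big|\le C[f]_z[h]_z .$$

*Proof.* We may take $z=0$. The map $f\mapsto e^{\nu t}f(e^t\omega)$ is unitary from $L^2(|v|^\gamma dv)$ to $L^2(\mathbb R\times\mathbb S^2)$. Take the Fourier transform in $t$, with dual variable $\tau$, and expand in spherical harmonics of degree $j$.

The vector $v'$ has length $c_\theta|v|$ and makes the angle $\theta/2$ with $v$. By the Funk–Hecke formula, $h\mapsto\operatorname{av}h'$ is multiplication by $c_\theta^{-\nu+i\tau}P_j(c_\theta)$, where $P_j$ is the Legendre polynomial. The form in the statement therefore has the symbol
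$$\Theta_\epsilon=\int b_\epsilon\big(c_\theta^{-\nu+i\tau}P_j(c_\theta)-1\big)d\sigma .$$
The form $\iint B(f'-f)^2$ has the nonnegative symbol
$$d=\int b\big(c_\theta^{-2\nu}+1-2c_\theta^{-\nu}\cos(\tau\log c_\theta)P_j(c_\theta)\big)d\sigma=2d_0+O(1),$$
where $d_0=\int b\,(1-\cos(\tau\log c_\theta)P_j(c_\theta))\,d\sigma$.

Since $|P_j|\le1$, the bracket in $d_0$ is at least $1-|\cos(\tau\log c_\theta)|$. Keeping only the angles with $\frac12\le|\tau\log c_\theta|\le1$ gives $d_0\ge c|\tau|^s-C$. Hence, by (2.3),
$$|\Theta_\epsilon|\le C+d_0+\int b\,|\sin(\tau\log c_\theta)|\,d\sigma\le C+d_0+C|\tau|^s\le C(1+d).$$
Plancherel and Cauchy–Schwarz finish the proof. ∎

Define the Hilbert space $\mathcal H\subset H^s$ by
$$\|u\|_{\mathcal H}^2=\|u\|_{L^2}^2+\int G_u\,dv+\mathcal E_0(u),\qquad G_u(v)=\int\frac{|u(v)-u(\bar v)|^2}{|v-\bar v|^{3+2s}}\,d\bar v .$$
Fix a smooth cutoff $0\le\chi_1\le1$, equal to $1$ on $B_2$ and supported in $B_3$. Put $\chi_N=\chi_1(\cdot/N)$.

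**Lemma 4.**

(a) We have $\mathcal E_z(u)\le C\langle z\rangle^{2s}\|u\|_{\mathcal H}^2$. For $|z_0|\le5$, also $\|u\|_{\mathcal H}^2\le C\int_{B_1(z_0)}\mathcal E_z(u)\,dz+C\|u\|_{L^2}^2$.

(b) With $v_*=z$ and $d>0$, we have $\int_{B_d(z)}\int b\,(u'-u)^2d\sigma\,dv\le Cd^{2s}\int_{B_d(z)}G_u$.

(c) We have $\|u\|_{\mathcal H}\le C\|u\|_{H^s_1}$ and $\|u\|_{\mathcal H}\le C(\|u\|_{L^2}+\|\nabla u\|_{L^2_1})$. Functions with $|\psi|+\langle v\rangle|\nabla\psi|\le1$ are uniformly bounded multipliers on $\mathcal H$. Finally, $\chi_Nu\to u$ in $\mathcal H$, and $C_c^\infty$ is dense in $\mathcal H$.

*Proof.* (a) Let $\xi^\pm=(\xi\pm|\xi|\sigma)/2$. Bobylev's identity, in the form given in [ADVW], reads
$$\mathcal E_z(u)=\iint b\,|\hat u(\xi^+)-e^{iz\cdot\xi^-}\hat u(\xi)|^2d\sigma\,d\xi .$$
Here the Fourier transform is unitary and $\theta$ is the angle between $\sigma$ and $\xi$. Put $\Gamma_z=\iint b\,|e^{iz\cdot\xi^-}-1|^2|\hat u(\xi)|^2d\sigma\,d\xi$. The triangle inequality gives
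$$\mathcal E_z\le2\mathcal E_{\bar z}+2\Gamma_{z-\bar z},\qquad \Gamma_{2z}\le2\mathcal E_{z_0+z}+2\mathcal E_{z_0-z}.$$
We have $|\xi^-|=s_\theta|\xi|$ and $\int_{B_1}|e^{2iz\cdot\eta}-1|^2dz\ge c\min(1,|\eta|^2)$. So (2.3) yields
$$\Gamma_z\le C|z|^{2s}\|u\|_{H^s}^2,\qquad \int_{B_1}\Gamma_{2z}\,dz\ge c\int_{|\xi|\ge1}|\xi|^{2s}|\hat u|^2 .$$
Both claims follow.

(b) By translation and scaling, take $z=0$ and $d=1$. If $v\in B_1$ then $v'\in B_1$. We may thus subtract the mean of $u$ over $B_1$ and replace $u$ by an extension satisfying $\|u\|_{H^s}^2\le C\int_{B_1}G_u$.

Split $u$ at frequency $1/\theta$. Use (2.4) with $\tau=-2$ for the low frequencies and (2.1) for the high ones. This gives
$$\int_{B_1}\operatorname{av}(u'-u)^2dv\le C\int\min(1,\theta^2|\xi|^2)|\hat u|^2d\xi .$$
Now apply (2.3).

(c) If $u$ is supported in $B_d$ with $d\ge1$, then $u'-u=0$ for $z=0$ and $|v|>\sqrt2d$. So (b) gives $\|u\|_{\mathcal H}\le Cd^s\|u\|_{H^s}$. Since $s<1$, a dyadic partition of unity gives the first bound.

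The second bound and the multiplier property follow from (2.4). Dominated convergence gives $\chi_Nu\to u$. Mollification and the first bound then give density. ∎

Call $v$ *near* $z$ if $|v-z|\le\langle z\rangle/2$, and *far* otherwise. In the far region,
$$\tfrac13\max(\langle v\rangle,\langle v'\rangle)\le|v-z|\le C\langle z\rangle\min(\langle v\rangle,\langle v'\rangle),$$
and hence
$$|v-z|^\gamma\le C\langle z\rangle^{\gamma_+}\min(\langle v\rangle^\gamma,\langle v'\rangle^\gamma).\tag{2.6}$$

**Lemma 5.** Let $g\ge0$, $u=\langle v\rangle^{\gamma/2}f$ and $0\le2\delta\le l_0-\alpha$. Then

(a) $\displaystyle\int g(z)\int_{\rm near}|v-z|^\gamma f^2\,dv\,dz\le C\|g\|_{L^2_{l_0}}\|\langle v\rangle^{-\delta}u\|_{L^q}^2$;

(b) $\displaystyle\int g(z)[f]_z^2\,dz\le C\|g\|_{L^2_{l_0}}\|u\|_{\mathcal H}^2$;

(c) $\displaystyle\int\mu(z)[f]_z^2\,dz\ge c\|u\|_{\mathcal H}^2$.

*Proof.* (a) In the near region $\langle v\rangle\asymp\langle v'\rangle\asymp\langle z\rangle$. Since $\alpha>-\gamma$,
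$$|v-z|^\gamma\langle v\rangle^{-\gamma}\le C\langle z\rangle^\alpha|v-z|^{-\alpha}\le C\langle z\rangle^{l_0}\langle v\rangle^{-2\delta}|v-z|^{-\alpha}.\tag{2.7}$$
Apply the Hardy–Littlewood–Sobolev inequality, noting that $\frac12+\frac2q+\frac\alpha3=2$.

(b) With $\omega=\langle v\rangle^{-\gamma/2}$, write $f'-f=\omega'(u'-u)+(\omega'-\omega)u$. By (2.4) applied to $\log\omega$,
$$|\omega'-\omega|\le C\max(\omega,\omega')\min(1,\theta\langle z\rangle).$$
By (2.6), (2.3) and Lemma 4(a), the far part of $[f]_z^2$ is at most $C\langle z\rangle^{\gamma_++2s}\|u\|_{\mathcal H}^2$. This suffices, because $l_0>\frac32+2s+\gamma_+$.

In the near region $|\omega'-\omega|\le C\theta\omega$, so the terms containing $u^2$ are covered by (a). For the term containing $(u'-u)^2$, split into the shells $|v-z|\asymp2^{-i}\langle z\rangle$. By (2.7) and Lemma 4(b), its contribution is at most
$$C\sum_{i\ge1}2^{i(\alpha-2s)}\int G_u(v)\int_{|v-z|\le2^{-i}\langle z\rangle}g(z)\langle z\rangle^{2s}\,dz\,dv .$$
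The domain of the inner integral has volume $O(2^{-3i}\langle v\rangle^3)$, and $\langle z\rangle\asymp\langle v\rangle$ on it. By Cauchy–Schwarz, that integral is at most $C2^{-3i/2}\|g\|_{L^2_{3/2+2s}}$. The series converges because $\alpha<\frac32+2s$.

(c) Take either $\psi=1-\chi_1$ and $z_0=0$, or $\psi=\chi_1$ and $|z_0|=5$. For $z\in B_1(z_0)$, the function $\psi_z=\psi\langle v\rangle^{\gamma/2}|v-z|^{-\gamma/2}$ satisfies $|\psi_z|+\langle v\rangle|\nabla\psi_z|\le C$. Since $\psi u=\psi_zU$, (2.4) and (2.5) give $\mathcal E_z(\psi u)+\|\psi u\|_{L^2}^2\le C[f]_z^2$. Apply Lemma 4(a) to both pieces of $u$. ∎

## 3. Weighted estimates

### 3.1 The weights

Write $y=\langle v\rangle^2$, and likewise $y_*$ and $y'$. For $k\ge l$, $a\ge0$, $0<\beta<2$ and $1\le R\le\infty$, define
$$y_R=\frac y{1+y/R^2},\qquad m=e^{\phi(y)}=y^{l/2}\,y_R^{(k-l)/2}\,e^{ay_R^{\beta/2}},\qquad w=e^{\vartheta ay_R^{\beta/2}},\qquad \vartheta=\frac{2+\beta}4 .$$
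Note that $\beta/2<\vartheta<1$. For $R=\infty$ we get $m=\langle v\rangle^ke^{a\langle v\rangle^\beta}$. When $a=0$ we take $\beta=1$.

**A constant $C_m$ may depend on $k$, on $\beta$ and on an upper bound for $a$, but not on $R$. The constants $C,c$ are independent of $k,a,\beta,R$.**

For $y>0$ put
$$\kappa(y)=y\frac{d\phi}{dy}=\frac l2+\frac{k-l+a\beta y_R^{\beta/2}}{2(1+y/R^2)},\qquad \bar\kappa(y)=\frac{k+a\beta y_R^{\beta/2}}2 .$$
Differentiation gives $|y\,d\kappa/dy|\le\kappa$. Thus $\phi$ is concave, $|d^2\phi/dy^2|\le2\kappa/y^2$, and $\kappa$ changes by at most a factor $2$ when $y$ is doubled. The function $\bar\kappa$ is nondecreasing. For $y\ge1$,
$$1<\tfrac l2\le\kappa\le\bar\kappa\le C_m\langle v\rangle^\beta,\qquad \bar\kappa^2e^{\bar\kappa}\le C_mw,\qquad w\langle v\rangle^l\le C_mm .\tag{3.1}$$

Let $2\delta=\min\{1,\ l_0-\alpha,\ l-l_0,\ (2-\beta)s\}$. Put $\tilde f=mf$, $u_f=\langle v\rangle^{\gamma/2}mf$ and $\langle f,h\rangle_m=\int\tilde f\tilde h\,dv$. Define the dissipation norm and a lower-order norm by
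$$\|f\|_{N_m}^2=\|u_f\|_{\mathcal H}^2+\|\kappa^{s/2}u_f\|_{L^2}^2,\qquad |f|_m^2=\|\langle v\rangle^{-\delta}u_f\|_{L^q}^2+\|\langle v\rangle^{-\delta}\kappa^{s/2}u_f\|_{L^2}^2 .$$
Sobolev embedding gives $|f|_m\le C\|f\|_{N_m}$. Moreover, for every $\eta>0$ there is a ball $B^\eta$ such that
$$|f|_m\le\eta\|f\|_{N_m}+C_{m,\eta}\|f\|_{L^2(B^\eta)} .\tag{3.2}$$
To see this, use the factor $\langle v\rangle^{-\delta}$ outside the ball. Inside it, interpolate $L^q$ between $L^2$ and $L^{6/(3-2s)}$.

We decompose the ratio of weights as
$$\frac{m'}m=p+\mathsf e+\frac{m'}m\mathbf 1_{y'>2y},\qquad p=e^{\phi(c_\theta^2y)-\phi(y)},$$
which defines $\mathsf e$.

**Lemma 6.** Let $L=\kappa(y)\langle v_*\rangle/\langle v\rangle$. Then $0\le1-p\le C\min(1,\kappa\theta^2)$, and
$$|\mathsf e|\le Ce^{\bar\kappa(y_*)}\min(1,\theta L),\qquad |\operatorname{av}\mathsf e|\le Ce^{\bar\kappa(y_*)}\min(1,\theta L)^2 .$$

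*Proof.* The first claim follows from $-\log p=\int_{c_\theta^2y}^y\kappa(t)\,dt/t\asymp\kappa\theta^2$.

By (2.2), $y'=c_\theta^2y+\Delta$, where $\operatorname{av}\Delta=s_\theta^2y_*$ and $\kappa|\Delta|/y\le\theta L+(\theta L)^2$. Suppose first that $\theta L\le\frac1{10}$. Then $y/4\le y'\le2y$, and Taylor's formula gives
$$\mathsf e=p\Big(\frac{d\phi}{dy}(c_\theta^2y)\,\Delta+O(\theta^2L^2)\Big).$$
Both bounds follow, since $\kappa s_\theta^2y_*/y\le\theta^2L^2$.

If $\theta L>\frac1{10}$, it suffices to bound $m'/m$ on $\{y'\le2y\}$. On that set $y'-y\le\underline y:=\min(y,y_*)$. By concavity, $\phi(y')-\phi(y)\le\kappa(\underline y)\le\bar\kappa(y_*)$. ∎

### 3.2 The main estimates

For the rest of this section assume that $a=0$ or $R<\infty$. Then $w$ and $\kappa$ are bounded, and $C_c^\infty$ is dense in $V_m=L^2(m^2dv)\cap N_m$ by Lemma 4(c). Let $Q_\epsilon$ be the operator with kernel $B_\epsilon$. Put
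$$\|\psi\|_{\mathcal G}=\sup_v e^{|v|^2/4}(|\psi|+|\nabla\psi|),$$
and abbreviate $N=N_m$.

**Proposition 7.** For $f,g,h\in V_m$ the limit $\langle Q(g,f),h\rangle_m=\lim_{\epsilon\to0}\langle Q_\epsilon(g,f),h\rangle_m$ exists, and
$$\begin{aligned}|\langle Q(g,f),h\rangle_m|\le{}&C\big(\|g\|_{L^2_l}\|f\|_N+\|f\|_{L^2_l}\|g\|_N\big)\|h\|_N\\&+C_m\big(\|wg\|_{L^2_l}|f|_m\|h\|_N+\|wf\|_{L^2_l}\|g\|_N|h|_m\big).\end{aligned}\tag{3.3}$$
If $\|\psi\|_{\mathcal G}\le1$, then
$$|\langle Q(\psi,f)+Q(f,\psi),h\rangle_m|\le C\|f\|_N\|h\|_N+C_m\big(|f|_m\|h\|_N+\|f\|_N|h|_m\big).\tag{3.4}$$
Finally,
$$\langle\mathcal Lf,f\rangle_m\le-c\|f\|_N^2+C_m|f|_m\|f\|_N .\tag{3.5}$$

*Proof.* The weak form of $Q_\epsilon$ gives $\langle Q_\epsilon(g,f),h\rangle_m=(\mathcal P+\mathcal R+\mathcal T)(g,f,h)$, where
$$\mathcal P=\int B_\epsilon g_*\tilde f\,(p\tilde h'-\tilde h),\qquad \mathcal R=\int B_\epsilon g_*\tilde f\,\mathsf e\,\tilde h',\qquad \mathcal T=\int_{y'>2y}B_\epsilon g_*f\,m'\tilde h' .$$
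The integrals are over $(v,v_*,\sigma)$. For fixed $\epsilon$ they converge absolutely, by (2.1), Lemmas 5 and 6, and Step 2 below. All upper bounds below are uniform in $\epsilon$. The limit exists for functions in $C_c^\infty$, so it then exists in general by density.

*Step 1: the terms $\mathcal P$ and $\mathcal R$.* Freeze $v_*=z$. Suppose that $E(v,\sigma)$ satisfies
$$\int bE^2d\sigma\le K^2\Lambda(v),\qquad \int b\,|\operatorname{av}E|\,d\sigma\le K\Lambda(v),$$
with $K$ independent of $v$. Writing $\tilde h'=(\tilde h'-\tilde h)+\tilde h$ and using Cauchy–Schwarz, we get
$$\Big|\iint B_\epsilon\tilde fE\tilde h'\,d\sigma\,dv\Big|\le KZ(f)\big([\tilde h]_z+Z(h)\big),\qquad Z(f)^2=\int|v-z|^\gamma\Lambda\tilde f^2dv .$$
In the near region $\kappa+L\le C\bar\kappa(y_*)$. Everywhere, $L^{2s}\le C_m\langle z\rangle^{2s}\kappa^s\langle v\rangle^{-2\delta}$. So Lemma 6, (2.3) and (3.1) allow the following choices.

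| $E$ | $K$ | $\Lambda$ |
|---|---|---|
| $(p-1)\mathbf 1_{\rm far}$ | $C$ | $\kappa^s\mathbf 1_{\rm far}$ |
| $(p-1)\mathbf 1_{\rm near}$ or $\mathsf e\mathbf 1_{\rm near}$ | $C_mw(z)$ | $\mathbf 1_{\rm near}$ |
| $\mathsf e\mathbf 1_{\rm far}$ | $C_mw(z)$ | $\langle z\rangle^{2s}\kappa^s\langle v\rangle^{-2\delta}\mathbf 1_{\rm far}$ |

Define
$$A_z(f)^2=[\tilde f]_z^2+\int_{\rm far}|v-z|^\gamma\kappa^s\tilde f^2,$$
$$A^\flat_z(f)^2=\int_{\rm near}|v-z|^\gamma\tilde f^2+\langle z\rangle^{2s}\int_{\rm far}|v-z|^\gamma\kappa^s\langle v\rangle^{-2\delta}\tilde f^2 .$$
Write $p\tilde h'-\tilde h=(\tilde h'-\tilde h)+(p-1)\tilde h'$, and use Lemma 3 for the first term. We obtain
$$|\mathcal R|\le\mathcal S:=C_m\int|g|\,w\,A_z^\flat(f)\big(A_z(h)+A_z^\flat(h)\big)dz,\qquad |\mathcal P|\le C\int|g|A_z(f)A_z(h)\,dz+\mathcal S .\tag{3.6}$$
Lemma 5 and (2.6) give
$$\int|g|A_z(f)^2dz\le C\|g\|_{L^2_{l_0}}\|f\|_N^2,\qquad \int|g|A^\flat_z(f)^2dz\le C\|g\|_{L^2_{l_0}}|f|_m^2 .\tag{3.7}$$
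Therefore
$$|\mathcal R|\le\mathcal S\le C_m\|wg\|_{L^2_l}|f|_m\|h\|_N,\qquad |\mathcal P|\le C\|g\|_{L^2_l}\|f\|_N\|h\|_N+\mathcal S .\tag{3.8}$$

*Step 2: the term $\mathcal T$.* On $\{y'>2y\}$ we have $y_*>y$, because $y'\le y+y_*$. The triangle inequality gives
$$\big|s_\theta|v-v_*|-\langle v'\rangle\big|\le\langle v\rangle,\qquad \big||v-v_*|-\langle v_*\rangle\big|\le\langle v\rangle .\tag{3.9}$$
The first inequality shows that $s_\theta|v-v_*|\asymp\langle v'\rangle\ge\langle v\rangle$. The second then gives $|v-v_*|\asymp\langle v_*\rangle$, so $\langle v'\rangle\asymp s_\theta\langle v_*\rangle$.

If $y'\le y_*$, then $m'/m_*\le(y'/y_*)^{l/2}$. If $y'>y_*$, then $s_\theta\ge c$, and concavity gives $m'/m_*\le e^{\kappa(y)}\le C_mw(v)$. In both cases
$$W:=|v-v_*|^\gamma\langle v_*\rangle^{-\gamma/2}\langle v'\rangle^{-\gamma/2}\,\frac{m'}{m_*}\le C_m\,w(v)\,s_\theta^{l-\gamma/2}.$$

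Now let $K\ge8$. Where $\langle v'\rangle\ge K\langle v\rangle$, (3.9) shows that $y'\le y_*$ and that the equivalences above hold with factors $1+O(1/K)$. Thus $W\le(1+C/K)s_\theta^{l-\gamma/2}$ there. Elsewhere we insert the factor $(K\langle v\rangle/\langle v'\rangle)^\delta\ge1$.

The integrand of $\mathcal T$ is $b_\epsilon Wf(v)u_g(v_*)u_h(v')$. Apply Cauchy–Schwarz in $(v_*,\varphi)$ and the second formula in (2.1). This gives
$$|\mathcal T|\le\Big(1+\frac CK\Big)J_2\|f\|_{L^1}\|u_g\|_{L^2}\|u_h\|_{L^2}+C_{m,K}\|wf\|_{L^2_l}\|g\|_N|h|_m,\qquad J_2=\int b\,s_\theta^n\,d\sigma .\tag{3.10}$$
Together with (3.8), this proves (3.3).

*Step 3: Gaussian arguments.* Let $\|\psi\|_{\mathcal G}\le1$. Then $|\tilde\psi|+|\nabla\tilde\psi|\le C_me^{-|v|^2/8}$. By (2.1) and (2.4),
$$\int|v-z|^\gamma\operatorname{av}(\tilde\psi'-\tilde\psi)^2dv\le C_m\langle z\rangle^\gamma\min(1,\theta^2\langle z\rangle^2).$$
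Hence $A_z(\psi)+A_z^\flat(\psi)\le C_m\langle z\rangle^{\gamma/2+s}$. Insert this in (3.6). Then use Cauchy–Schwarz and (3.7) with $g=\langle z\rangle^{\gamma/2}wf$. We get
$$|\mathcal P(f,\psi,h)|+|\mathcal R(f,\psi,h)|\le C_m\|wf\|_{L^2_{l_0+\gamma/2}}\|h\|_N\le C_m|f|_m\|h\|_N .\tag{3.11}$$
Since $y_*>y$ in $\mathcal T$, we may estimate $\mathcal T(\psi,f,h)$ by applying (3.10) to $(\langle v\rangle^3|\psi|,\langle v\rangle^{-3}|f|,|h|)$. Thus
$$|\mathcal T(\psi,f,h)|\le C_m|f|_m\|h\|_N .\tag{3.12}$$
Estimates (3.8) and (3.10)–(3.12) prove (3.4).

*Step 4: coercivity.* Write $\mathrm{Err}$ for a quantity bounded by $C_{m,K}|f|_m\|f\|_N$. Let $D=-\lim_{\epsilon\to0}\mathcal P(\mu,f,f)$; this limit is computed below. Steps 1–3 give
$$\langle\mathcal Lf,f\rangle_m\le-D+(1+C/K)J_2\|u_f\|_{L^2}^2+\mathrm{Err}.\tag{3.13}$$

For fixed $z$ put $U=|v-z|^{\gamma/2}\tilde f$, $U^\sharp=c_\theta^{3/2}U'$ and $p_0=c_\theta^{-\nu}p$. Then
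$$|v-z|^\gamma\tilde f(p\tilde f'-\tilde f)=p_0UU^\sharp-U^2 .$$
We have $-\log p_0=\int_{c_\theta^2y}^y(\kappa-\frac\nu2)\frac{dt}t$ and $\kappa-\frac\nu2\ge\frac nl\kappa\ge\frac n2$. Therefore
$$0<p_0\le c_\theta^n,\qquad 1-p_0\ge c\min(1,\kappa\theta^2).$$
By (2.1), $\int\operatorname{av}(U^\sharp)^2dv=\int U^2dv$. Completing the square and using monotone convergence gives
$$D=\frac12\int\mu(z)\iint b\,\Big[p_0(U-U^\sharp)^2+(1-p_0)\big(U^2+(U^\sharp)^2\big)\Big]d\sigma\,dv\,dz .$$

The bracket is at least $\frac12(U-U^\sharp)^2$. It is also at least $(1-p_0)U^2$. So (2.3), (2.5), Lemma 5(c) and the bound $\mu*|\cdot|^\gamma\ge c\langle v\rangle^\gamma$ give
$$D\ge c\|f\|_N^2 .$$
Next, $1-p_0\ge1-c_\theta^n$ and $\mu*|\cdot|^\gamma\ge\langle v\rangle^\gamma-C\langle v\rangle^{\gamma-1}$. Hence
$$D\ge J_1\|u_f\|_{L^2}^2-C|f|_m^2,\qquad J_1=\int b\,(1-c_\theta^n)\,d\sigma .$$
Because $n>2$, we have $c_\theta^n+s_\theta^n<1$, and so $J_2<J_1$. Fix $K$, independently of the weight, such that $\tau:=(1+C/K)J_2/J_1<1$. Then (3.13) yields $\langle\mathcal Lf,f\rangle_m\le-(1-\tau)D+\mathrm{Err}$, which proves (3.5). ∎

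## 4. The linear problem

We extend each norm $\|\cdot\|$ in $v$ to functions of $(x,v)$ by
$$\Big(\sum_{\xi\in\mathbb Z^3}\langle\xi\rangle^{2r}\|\hat f(\xi,\cdot)\|^2\Big)^{1/2}.$$
This turns $L^2(m^2dv)$ and $N_m$ into spaces $X_m$ and $Y_m$. For $m=\langle v\rangle^k$ we write $X_k$ and $Y_k$. If $R<\infty$, then $X_m=X_l$ and $Y_m=Y_l$ with equivalent norms, by Lemma 4(c).

For $r>3/2$ the weighted $\ell^2$ space above is a convolution algebra. Hence **(3.2)–(3.5) also hold for the extended norms and the scalar product of $X_m$**.

Let $\mathcal V=X_m\cap Y_m$. Duals are taken with $X_m$ as pivot space. We use two consequences of the variational theory of parabolic equations [LM]. Let $\Xi_N$ be multiplication by $\chi_N(v)$ composed with projection onto $|\xi|\le N$. It commutes with $v\cdot\nabla_x$, and it tends strongly to the identity on $\mathcal V$, $X_m$ and $\mathcal V'$.

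- *Energy identity.* Suppose $f\in L^2(0,T;\mathcal V)$ and $S=(\partial_t+v\cdot\nabla_x)f\in L^2(0,T;\mathcal V')$. Then $f\in C([0,T];X_m)$ and $\frac d{dt}\|f\|_{X_m}^2=2\langle S,f\rangle$. Indeed, this holds for $\Xi_Nf$ and for $(\Xi_N-\Xi_{N'})f$, and we pass to the limit.
- *Solvability.* Suppose $\mathcal A:\mathcal V\to\mathcal V'$ is bounded and $\langle\mathcal Af,f\rangle\le-c\|f\|_{Y_m}^2+C_m\|f\|_{X_m}^2$. Then $(\partial_t+v\cdot\nabla_x)f=\mathcal Af+S$ has a unique solution in this class for each $f(0)\in X_m$ and $S\in L^2(0,T;\mathcal V')$. For existence, replace the transport by the bounded skew operator $\Xi_N(v\cdot\nabla_x)\Xi_N$, apply Lions' theorem, and take a weak limit.

We also need the known coercivity in the Gaussian setting. Let $P$ be the orthogonal projection in $L^2_v$ onto $\sqrt\mu\operatorname{span}\{1,v,|v|^2\}$. For a Schwartz function $u=\sqrt\mu\,\varphi$, let
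$$\mathcal D(u)=-\int\mathcal L(\mu\varphi)\,\bar\varphi\,dv=\frac14\int B\mu\mu_*|\varphi'+\varphi'_*-\varphi-\varphi_*|^2 .$$
By [AMUXY, Propositions 2.1 and 2.2], for $\gamma>-3$ and $0<s<1$,
$$c\|(I-P)u\|_{H^s_{\gamma/2}}^2\le\mathcal D(u)\le C\|u\|_{H^s_{s+\gamma/2}}^2 .\tag{4.1}$$
Since $\mathcal D$ is monotone in $b$, the two-sided bound in (1.2) suffices for this. The form is closable in $L^2_v$ by Fatou's lemma, and we use its closure.

Put $\mathcal I(f)=\iint(1,v,|v|^2)f\,dx\,dv$ and $\chi=\mathbf 1_{|v|\le1}$. Let $\Pi f$ be the element of $\mathcal N=\mu\operatorname{span}\{1,v,|v|^2\}$ with $\mathcal I(\Pi f)=\mathcal I(f)$.

**Proposition 8.** Let $j\in\{l,k_0\}$. The solution of
$$(\partial_t+v\cdot\nabla_x)f=\mathcal Lf-\Pi(\chi f)+S\tag{4.2}$$
satisfies, on $(0,\infty)$,
$$\|f\|_{L^\infty X_j}+\|f\|_{L^2Y_j}\le C\big(\|f(0)\|_j+\|S\|_{L^2Y_j'}\big).$$

*Proof.* By (3.2) and (3.5), there is a multiple $A$ of the indicator of a ball such that $\langle(\mathcal L-A)h,h\rangle_{X_j}\le-c\|h\|_{Y_j}^2$. We solve, in order,
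$$\begin{aligned}(\partial_t+v\cdot\nabla_x)h&=(\mathcal L-A)h+S,&h(0)&=f(0),\\ (\partial_t+v\cdot\nabla_x)g&=\mathcal Lg+(I-\Pi)Ah,&g(0)&=0,\\ \partial_t\pi&=-\Pi(\chi\pi)+\Pi\big(Ah-\chi h-\chi g\big),&\pi(0)&=0,\end{aligned}$$
with $\pi(t)\in\mathcal N$. The energy identity gives the required bound for $h$.

To construct $g$, put $\hat g(t,\xi)=\sqrt\mu\,u(t)$ for each $\xi$. Then $u$ must solve
$$\frac d{dt}(u,\varphi)+i(u,(v\cdot\xi)\varphi)+\mathcal D(u,\varphi)=(G,\varphi),\qquad u(0)=0,\tag{4.3}$$
for all Schwartz $\varphi$. The source satisfies $\|G\|_{L^2_2}\le C\|A\hat h(t,\xi)\|_{L^2}$, and $PG=0$ when $\xi=0$.

Truncate $v\cdot\xi$, apply Lions' theorem and take a weak limit. This gives a solution with $\|u(t)\|_{L^2}\le\int_0^t\|G\|_{L^2}$ and
$$\int_0^\infty e^{-2\eta t}\mathcal D(u)\,dt\le\int_0^\infty e^{-2\eta t}\operatorname{Re}(G,u)\,dt\qquad(\eta>0).\tag{4.4}$$
If $\xi=0$, then $Pu=0$.

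Suppose $\xi\neq0$. Let $\check u,\check G$ be the Laplace transforms in time at a point $\zeta$ with $\operatorname{Re}\zeta=\eta$. Set $\varphi=(\zeta+iv\cdot\xi)P\check u$, which lies in a fixed finite-dimensional space of Schwartz functions. A product of nonzero polynomials is nonzero. So compactness and homogeneity give
$$\|\varphi\|_{L^2}\ge c(|\zeta|+|\xi|)\|P\check u\|_{L^2}.$$
Testing the transform of (4.3) against $\varphi$ and using (4.1) gives
$$\|\varphi\|_{L^2}\le\|\check G\|_{L^2}+C(1+|\zeta|+|\xi|)\,\mathcal D(\check u)^{1/2}.$$
Since $|\xi|\ge1$, we conclude that $\|P\check u\|_{L^2}^2\le C(\|\check G\|_{L^2}^2+\mathcal D(\check u))$.

For every $\xi$, Plancherel, (4.1) and (4.4) now yield
$$\int e^{-2\eta t}\|u\|_{H^s_{\gamma/2}}^2dt\le C\int e^{-2\eta t}\Big(\|G\|_{L^2}^2+\|G\|_{L^2_2}\|u\|_{L^2_{\gamma/2}}\Big)dt .$$
The left side is finite by (4.1) and (4.4). Absorb the last term, let $\eta\to0$, and sum over $\xi$ with weight $\langle\xi\rangle^{2r}$. With Lemma 4(c), this gives $\|g\|_{L^2(X_j\cap Y_j)}\le C\|h\|_{L^2Y_j}$. By density, (4.3) implies the equation for $g$ in the sense of Proposition 7.

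The map $\pi\mapsto\Pi(\chi\pi)$ is symmetric and positive definite on $\mathcal N\subset L^2(\mu^{-1}dv)$. Hence $\|\pi\|_{L^2Y_j}\le C\|h\|_{L^2Y_j}$.

By uniqueness, $f=h+g+\pi$. This proves the $L^2Y_j$ bound. The $L^\infty X_j$ bound then follows from the energy identity for (4.2). ∎

## 5. Proof of Theorem 1

### 5.1 Existence

For small $\lambda\in\mathbb R^5$, let $M_\lambda$ be the Maxwellian with $\mathcal I(M_\lambda)=\mathcal I(\mu)+\lambda$. It depends smoothly on $\lambda$ in the norm $\|\cdot\|_{\mathcal G}$. Its differential satisfies $\mathcal I\circ DM_\lambda=\mathrm{Id}$ and $DM_0\circ\mathcal I=\Pi$.

Since $k_0>7/2$, the map $\mathcal I$ is bounded on $X_{k_0}$. We solve (4.2) with $f(0)=f_0$ and
$$\begin{aligned}\lambda(t)&=\mathcal I(f_0)-\mathcal I(f(t)),\\ S&=Q(f,f)+Q(M_\lambda-\mu,f)+Q(f,M_\lambda-\mu)-(DM_\lambda-DM_0)\,\mathcal I(\chi f).\end{aligned}$$
By (3.3) and (3.4),
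$$\|S\|_{Y_j'}\le C(|\lambda|+\|f\|_l)\|f\|_{Y_j}\qquad(j=l,k_0).\tag{5.1}$$

Consider a ball of radius $O(\varepsilon_0)$ in $C_b([0,\infty);X_{k_0})\cap L^2(0,\infty;Y_{k_0})$. The same bilinear estimates show that $(f,f_0)\mapsto S\in L^2Y_{k_0}'$ is Lipschitz there, with constant $O(\varepsilon_0)$. Proposition 8 and the contraction principle give a solution $f$. It depends on $f_0$ in a Lipschitz way, and
$$\|f\|_{L^\infty X_{k_0}}+\|f\|_{L^2Y_{k_0}}+\|\lambda\|_{L^\infty}\le C\|f_0\|_{k_0}.\tag{5.2}$$
Apply Proposition 8 with $j=l$ from any time $t_0$, and absorb the source using (5.1). This gives
$$\int_{t_0}^\infty\|f\|_{Y_l}^2dt\le C\|f(t_0)\|_l^2 .\tag{5.3}$$

Set $F=M_\lambda+f$. Since $Q(M_\lambda,M_\lambda)=0$, the equation for $f$ reads
$$(\partial_t+v\cdot\nabla_x)f=Q(F,F)-DM_\lambda\,\mathcal I(\chi f).\tag{5.4}$$

Any $\varphi(v)$ with $|\varphi|+\langle v\rangle|\nabla\varphi|\lesssim\langle v\rangle^2$ is an admissible test function for the $x$-average of (5.4). Indeed, $\langle v\rangle^{-2k_0}\varphi\in X_{k_0}\cap Y_{k_0}$, by Lemma 4(c) and $k_0>\frac72+\frac12\gamma_+$.

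By symmetry $\mathcal I(Q_\epsilon(F,F))=0$, and hence $\mathcal I(Q(F,F))=0$. So (5.4) gives $\dot\lambda=\mathcal I(\chi f)$. The last term of (5.4) is therefore $-\partial_tM_\lambda$, and $F$ solves (1.1). By construction $\mathcal I(F(t))=\mathcal I(F_0)$ and $M_\infty=M_{\mathcal I(f_0)}$. Thus
$$F-M_\infty=f+(M_\lambda-M_\infty),\qquad \|M_\lambda-M_\infty\|_{\mathcal G}\le C|\mathcal I(f)| .\tag{5.5}$$

### 5.2 Uniqueness and positivity

Let $\mu+f_1$ be the solution just constructed, and let $\mu+f_2$ be another. Put $d=f_1-f_2$. By (3.2), (3.3) and (3.5),
$$\frac d{dt}\|d\|_{k_0}^2+\big(c-C\|f_1\|_{k_0}-C\|f_2\|_{k_0}\big)\|d\|_{Y_{k_0}}^2\le C\big(1+\|f_1\|_{Y_{k_0}}^2+\|f_2\|_{Y_{k_0}}^2\big)\|d\|_{k_0}^2 .$$
By continuity, $f_2$ is small for a short time after any time at which $d=0$. Gronwall's lemma and continuation give $d\equiv0$.

Now let $F_0\ge0$, $m=\langle v\rangle^{k_0}$ and $F=F^+-F^-$. Taking positive or negative parts does not increase the norm of $V_m$. Also
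$$\langle Q_\epsilon(F^+,F^+),F^-\rangle_m=\int B_\epsilon F_*^+F^+(m^2F^-)'\ge0 .$$
So, for almost every $(t,x)$,
$$-\langle Q(F,F),F^-\rangle_m\le\big\langle\mathcal LF^-+Q(F^+-\mu,F^-)+Q(F^-,F-\mu),\,F^-\big\rangle_m .$$
We have $|F^+-\mu|\le|F-\mu|$, which is $O(\varepsilon_0)$ in $L^\infty_xL^2_{k_0}$. By (3.2), (3.3), (3.5) and Young's inequality, the right side is at most
$$C\big(1+\|F-\mu\|_{Y_{k_0}}^2\big)\|F^-\|_{L^2_{k_0}}^2 .$$

The $x$-integral of the left side equals $\frac12\frac d{dt}\|F^-\|_{L^2_xL^2_{k_0}}^2$. To justify this, apply the usual chain rule for negative parts to $\chi_NF$. This function lies in $L^2_tL^2_xV_m$, and its time derivative lies in the dual space. The transport term vanishes because $r>1$. Then let $N\to\infty$. Gronwall's lemma gives $F^-=0$.

### 5.3 Propagation of weights

Take any weight $m$ from Section 3 with $R<\infty$. The energy identity for (5.4) and Proposition 7 give
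$$\frac12\frac d{dt}\|f\|_{X_m}^2+(c-C\varepsilon_0)\|f\|_{Y_m}^2\le C_m(1+\|wf\|_l)\,|f|_m\|f\|_{Y_m}.$$
Here $c$ and $C$ do not depend on the weight. So a single choice of $\varepsilon_0$ ensures $C\varepsilon_0\le c/2$ for all weights.

Suppose that $\|wf\|_l\le K$ on $[t_0,t]$. By (3.2), the right side is at most $\frac c4\|f\|_{Y_m}^2+C_{m,K}\|f\|_{Y_l}^2$. Integrating and using (5.3), we obtain
$$\|f(t)\|_{X_m}^2+\int_{t_0}^t\|f\|_{Y_m}^2\le C_{m,K}\|f(t_0)\|_{X_m}^2 .\tag{5.6}$$
If $K$ is independent of $R$, this extends to $R=\infty$ by Fatou's lemma.

*Polynomial weights.* If $a=0$, then $w=1$, and (5.6) holds for all $t_0\le t$. This proves the first claim of (ii).

Next use $k+1$ in place of $k$, so that $m\asymp\langle v\rangle^l\min(\langle v\rangle,R)^{k+1-l}$. Since $k>l$, a dyadic sum gives $\|f_0\|_{X_m}\le C_kR\|f_0\|_{k,\infty}$. Also $m\ge c_kR^{k+1}$ where $\langle v\rangle\ge R$. Hence
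$$\sup_t\|f(t)\|_{k,\infty}\le C_k\|f_0\|_{k,\infty}.\tag{5.7}$$

*Exponential weights.* Suppose $H=\|e^{a_0\langle v\rangle^\beta}f_0\|_k<\infty$, and let $0<a\le a_0$. Where $ay_R^{\beta/2}\le1$ we have $w\le e$. Elsewhere $w\langle v\rangle^l\le a^{(k-l)/\beta}m$. So, for small $\varepsilon_0$,
$$\|wf\|_l\le\tfrac12+a^{(k-l)/\beta}\|f\|_{X_m}.$$
As long as $\|wf\|_l\le1$, (5.6) gives $\|f\|_{X_m}\le C_mH$, uniformly in $a\le a_0$ and in $R$. The function $t\mapsto\|wf\|_l$ is continuous when $R<\infty$. For all sufficiently small $a$, a continuity argument therefore proves (5.6) for all times, with $K=1$ and every $R$.

Suppose now that $e^{a\langle v\rangle^\beta}f$ is bounded in $X_k$. Then the hypothesis $\|wf\|_l\le K$ holds for the coefficient $a/\vartheta$, uniformly in $t$ and $R$. Start from $a=\vartheta^Na_0$ with $N$ large. After $N$ steps we obtain (5.6) for $m=\langle v\rangle^ke^{a_0\langle v\rangle^\beta}$, and also for every smaller coefficient. This proves the first claim of (iii).

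### 5.4 Decay

Put $E(t)=\|f(t)\|_{X_m}^2$, and let $C_1$ be the constant in (5.6). Suppose that $E\le T\|f\|_{Y_m}^2+\eta$ at all times, for some constants $T,\eta$. Using (5.6) twice,
$$E(t+\tau)\le\frac{C_1}\tau\int_t^{t+\tau}E\le\frac{C_1^2T}\tau E(t)+C_1\eta .\tag{5.8}$$
Iterating with $\tau=2C_1^2T$ gives
$$E(t)\le C_2\big(e^{-t/(C_2T)}E(0)+\eta\big),\tag{5.9}$$
where $C_2$ depends only on $C_1$.

*Exponential and stretched exponential rates.* If $\gamma\ge0$ and $m=\langle v\rangle^k$, we can take $\eta=0$, which gives exponential decay.

For $m=\langle v\rangle^ke^{a'\langle v\rangle^\beta}$ with $0<a'\le a$, we have $\kappa\gtrsim\langle v\rangle^\beta$. Hence $\|f\|_{Y_m}\gtrsim\|\langle v\rangle^{(\gamma+\beta s)/2}f\|_{X_m}$. If $\gamma+\beta s\ge0$, we again take $\eta=0$.

If $\gamma+\beta s<0$, let $a'<a$ and split at $\langle v\rangle=R$. Then (5.9) applies with $T\asymp R^{-(\gamma+\beta s)}$ and $\eta\lesssim e^{-2(a-a')R^\beta}$. Choose $R=\langle t\rangle^{\varrho/\beta}$. With (5.5), this proves (iii) and the case $\gamma\ge0$ of (ii).

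*Algebraic rates.* Let $\gamma<0$, $m=\langle v\rangle^l$ and $H=\|f_0\|_{k,\infty}$. By (5.7), we may take $T=R^{|\gamma|}$ and $\eta=C_kH^2R^{2(l-k)}$ for any $R\ge1$. In (5.8) choose $\tau=t$ and $R^{|\gamma|}=\epsilon t$. For $t\ge1/\epsilon$ we get
$$E(2t)\le C_1^2\epsilon\,E(t)+C_{k,\epsilon}H^2\,t^{-2(k-l)/|\gamma|}.$$
Fix $\epsilon$ with $C_1^2\epsilon\,2^{2(k-l)/|\gamma|}\le\frac12$. Since $E\le C_kH^2$ at all times, induction over dyadic time intervals yields
$$\|f(t)\|_l\le C_kH\,R_t^{\,l-k},\qquad R_t=\langle t\rangle^{1/|\gamma|}.\tag{5.10}$$

Now split at $\langle v\rangle=R_t$. Use (5.10) inside, and use (5.7) on the dyadic shells outside. Because $l<7/2<k$, this gives
$$\|f(t)\|_j\le C_{j,k}H\,R_t^{\max(j,l)-k},\qquad |\mathcal I(f(t))|\le C_kH\,R_t^{7/2-k}.$$
Together with (5.5), these bounds prove (1.3).

Finally, they show that $\|f(t)\|_{k_0}\to0$ when $f_0\in X_{k_0+1}$. Such data are dense, and $f$ depends on $f_0$ in a Lipschitz way uniformly in time. So the same convergence holds for all $f_0$. This completes the proof of Theorem 1. ∎

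## 6. Proof of Theorem 2

**(i)** Fix $T>0$ and $R\ge1$. With $f$ as in Section 5, define
$$\omega(t)=R^\gamma+R^{\gamma/2}\|f(t)\|_{Y_{k_0}},\qquad \Omega=\int_0^T\omega,\qquad \rho(t)=R^2\Big(2-\frac1\Omega\int_0^t\omega\Big).$$
By (5.2), $\Omega\le C(1+TR^\gamma)$. Let $\Psi=(|v|^2-\rho(t))_+$. This is an admissible test function by Section 5.1, since $\dot\rho\in L^2(0,T)$.

By (2.2) and Jensen's inequality,
$$\operatorname{av}\Psi'\ge\big(|v|^2-s_\theta^2(|v|^2-|v_*|^2)-\rho\big)_+\ge\Psi-\mathbf 1_{|v_*|\le|v|}\min\big(\Psi,\ \theta^2|v||v-v_*|\big).$$
Use $F\ge0$ and (2.3), first for $Q_\epsilon$ and then in the limit. We get
$$\int Q(F,F)\Psi\,dv\ge-C\int F\,\Psi^{1-s}|v|^s\int_{|v_*|\le|v|}F_*|v-v_*|^{\gamma+s}\,dv_*\,dv .$$

We bound the inner integral for $|v|\ge R$, writing $F=M_\lambda+f$. The Maxwellian contributes $O(|v|^{\gamma+s})$. So does the part of $f$ in $|v_*|\le|v|/2$.

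On $|v|/2\le|v_*|\le|v|$, use Hölder's inequality and the embedding $H^s\subset L^{6/(3-2s)}$. The kernel lies in $L^{6/(3+2s)}_{\rm loc}$ because $\gamma+2s>-3/2$. This part is at most
$$C|v|^{\gamma+2s+3/2}\,|v|^{-k_0-\gamma/2}\|f\|_{Y_{k_0}}\le C|v|^{s+\gamma/2}\|f\|_{Y_{k_0}} .$$
So the inner integral is at most $C|v|^s\omega(t)$, uniformly in $x$. Since $|v|^{2s}\le\rho^s+\Psi^s$,
$$\frac d{dt}\iint F\Psi\ \ge\ \omega(t)\iint_{|v|^2>\rho}F\Big(\frac{R^2}\Omega-CR^{2s}\Psi^{1-s}-C\Psi\Big).$$
Young's inequality gives $CR^{2s}\Psi^{1-s}\le R^2/\Omega+C'\Omega^{s/(1-s)}\Psi$. Therefore
$$\frac d{dt}\iint F\Psi\ge-C\omega(t)\big(1+\Omega^{s/(1-s)}\big)\iint F\Psi .$$
Integrate over $[0,T]$. Since $\rho(0)=2R^2$ and $\rho(T)=R^2$, this proves (i).

In the remaining two parts, constants may depend on $F_0$ and on the exponents.

**(ii)** The upper bounds follow from (1.3), since $X_2\subset L^1_{x,v}$. Let $t$ be large and $R=R_t$. By (i) and the hypothesis on $\bar F_0$,
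$$\iint_{|v|>R}F(t)|v|^2\ge cR^{7/2-k}.\tag{6.1}$$
If $j>7/2$, the left side is at most $CR^{7/2-j}\|F(t)-M_\infty\|_j+Ce^{-R^2/8}$. This gives the lower bound for these $j$.

For the other norms, split the energy of $f=F-M_\lambda$ at $|v|=\sqrt R$. By $F\ge0$, (6.1) and (5.10),
$$\iint f(t)|v|^2\ge cR^{7/2-k}-Ce^{-R/8}-CR^{(7/2-l)/2}R^{\,l-k}\ge\frac c2R^{7/2-k}.$$
The last step uses $l<7/2$.

The differential $DM_0$ is injective as a map into $L^1(B_1)$. For small $\varepsilon_0$ it follows that $\|M_\lambda-M_\infty\|_{L^1(B_1)}\ge c|\mathcal I(f)|$. By (5.5) and (5.10),
$$\|F(t)-M_\infty\|_{L^1(\mathbb T^3\times B_1)}\ge cR^{7/2-k}-CR^{\,l-k}\ge\frac c2R^{7/2-k}.$$
This proves the lower bound in $L^1_{x,v}$, and in $X_j$ for $j\le7/2$.

**(iii)** Take $R=t^{\varrho/\beta}$, so that $R^\beta=(tR^\gamma)^{1/(1-s)}=t^\varrho$. By (i), for large $t$,
$$\iint_{|v|>R}F(t)|v|^2\ge e^{-Ct^\varrho}.$$
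The same integral of $M_\infty$ is $O(e^{-R^2/8})$, which is negligible because $\beta<2$. The fourth moments of $F(t)$ are bounded, by Theorem 1. So Cauchy–Schwarz gives
$$\tfrac12e^{-Ct^\varrho}\le\iint|F(t)-M_\infty|\,|v|^2\le C\|F(t)-M_\infty\|_{L^1_{x,v}}^{1/2}.$$
The matching upper bound is Theorem 1(iii). ∎
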